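\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.2cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\vn}{\vec n}
\newcommand{\vm}{\vec m}
\newcommand{\ve}{\vec e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ser}[3]{\left[\genfrac{}{}{0pt}{}{#1}{#2};#3\right]}

\begin{document}

\title[Askey--Wilson multiple orthogonal polynomials of type I]
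{Askey--Wilson multiple orthogonal polynomials of type I:\\
One formula for the Askey scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The type I multiple orthogonal polynomials for any number $p$ of Askey--Wilson weights, and any multi-index, are written as terminating balanced basic hypergeometric series. The same is done for a new $p\times r$ system of mixed type. Both results come from one theorem, which also gives the $q$-Racah, Wilson and Racah families and contains the known formulas for the Hahn family and its descendants. The moment determinants are evaluated, so that normality is characterized exactly. For $r\ge2$ the second multi-index must be near the diagonal, and this restriction is shown to be necessary for a formula of this kind. It is also shown that Askey--Wilson weights need not form an AT system.
\end{abstract}

\maketitle
\tableofcontents

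\section{Introduction}

Explicit formulas for multiple orthogonal polynomials of type I are much more recent than those for type II. On the type II side, the Askey scheme was climbed up to the Wilson and Racah families in \cite{BCVA}, and up to the Askey--Wilson family in \cite{NVA}. On the type I side, Branquinho, D\'iaz, Foulqui\'e-Moreno and Ma\~nas \cite{Hahn} solved the case of two Hahn weights with Kamp\'e de F\'eriet series, and left open the families that are not limits of Hahn. Together with Wolfs, they later treated any number of Hahn weights \cite{BDFMW1} and the discrete descendants \cite{BDFMW2}. For the continuous descendants, Hermite included, see \cite{Classical}.

A second line of work starts from Wolfs's weights whose Mellin transforms are quotients of gamma functions \cite{Wolfs}. Ma\~nas has recently extended them to Jacobi and Laguerre systems of mixed type \cite{ManasMixed,ManasAskey} and, without the mixed structure, to a Hahn-like system \cite{ManasHahn}. All these type I results have $q=1$ and lie at or below the level of the Hahn family. We know of no type I formula for several Wilson, Racah, $q$-Racah or Askey--Wilson weights.

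In this paper the problem is solved at the top of the $q$-Askey scheme, for any number of weights and in mixed type (Theorem \ref{th:AW} and Corollary \ref{cor:AW}). This is a case of Theorem \ref{th:general}, which holds on every lattice of the scheme. Its special cases include the Hahn polynomials of \cite{Hahn,BDFMW1}, the Hahn-like system of \cite{ManasHahn} and the mixed Jacobi system of \cite{ManasMixed}. We also obtain a necessary and sufficient condition for normality (Theorem \ref{th:det}), the biorthogonal polynomials (Theorem \ref{th:dual}), and two results that mark the limits of the theory (Propositions \ref{pro:sharp} and \ref{pro:AT}).

\subsection{The Askey scheme}
We do not descend the scheme by limits. In each family one parameter $t$ of the weight takes $p$ values, and multiplying the weight by $x$ amounts to applying a first order difference or differential operator in $t$. These operators belong to one class, and we solve the type I problem for the whole class.

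Several ideas are borrowed. Contour integrals over the parameter come from \cite{Wolfs,BDFMW1}, the degree count for near-diagonal indices from \cite{Wolfs}, and the recovery of components by partial fractions from \cite{ManasMixed,ManasHahn}. The $q$-Hermite transform was used for type II polynomials in \cite{NVA}. M\"obius dependence of moments on a parameter was exploited by Iserles and N{\o}rsett \cite{IN}. A uniform construction of the scalar families is due to Verde-Star \cite{VS}.

\subsection{Basic hypergeometric series}
We follow the notation of \cite{GR}, with $(a;q)_{-1}=1/(1-a/q)$ and $(a)_{-1}=1/(a-1)$. For $0<q<1$, $z=\mathrm e^{\ii\theta}$, $\theta\in[0,\pi]$ and $x=z+z^{-1}$, put
\[
\kappa(x,t)=\frac1{(tz,t/z;q)_\infty},\qquad
\mathrm d\mu(x)=\frac{(q,z^2,z^{-2};q)_\infty}{2\pi}\dd\theta,\qquad
\widehat v(t)=\int v(x)\kappa(x,t)\dd\mu(x),\quad |t|<1 .
\]
The monic continuous $q$-Hermite polynomials $H_k(x)=\sum_{l=0}^k\genfrac{[}{]}{0pt}{}{k}{l}_qz^{k-2l}$ satisfy $\kappa(x,t)=\sum_kH_k(x)t^k/(q;q)_k$ and $\int H_kH_l\dd\mu=(q;q)_k\delta_{kl}$, see \cite[\S14.26]{KLS}. Hence $\widehat H_k(t)=t^k$, and a continuous function is determined by its transform. For parameters in the open unit disc, the Askey--Wilson integral \cite[Chapter 6]{GR} reads
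\begin{equation}\label{AWint}
\int\kappa(x,a)\kappa(x,b)\kappa(x,c)\kappa(x,t)\dd\mu(x)=\frac{(abct;q)_\infty}{(ab,ac,bc,at,bt,ct;q)_\infty}.
\end{equation}

\subsection{Multiple orthogonal polynomials}
Let $\PP_k$ be the space of polynomials of degree at most $k$, with $\PP_{-1}=\{0\}$. Consider linear functionals $\LL_{ij}$ on polynomials, $1\le i\le p$, $1\le j\le r$, and multi-indices $\vn\in\N_0^p$, $\vm\in\N_0^r$. We write $n=|\vn|=n_1+\dots+n_p$. As in \cite{DK}, polynomials $A^{(i)}\in\PP_{n_i-1}$ are of \emph{type I} if $|\vn|=|\vm|+1$ and
\begin{equation}\label{typeI}
\sum_{i}\LL_{ij}\big(x^kA^{(i)}\big)=0,\qquad 0\le k<m_j,\quad 1\le j\le r .
\end{equation}
Polynomials $B^{(j)}\in\PP_{m_j-1}$ are of \emph{type II} if $|\vm|=|\vn|+1$ and
\begin{equation}\label{typeII}
\sum_{j}\LL_{ij}\big(x^lB^{(j)}\big)=0,\qquad 0\le l<n_i,\quad 1\le i\le p .
\end{equation}
For $|\vn|=|\vm|$ let $\Delta_{\vn,\vm}=\det[\LL_{ij}(x^{l+k})]$, with rows $(i,l)$, $l<n_i$, and columns $(j,k)$, $k<m_j$. The pair $(\vn,\vm)$ is \emph{normal} if $\Delta_{\vn,\vm}\ne0$. If $(\vn,\vm+\ve_j)$ is normal, then \eqref{typeI} has exactly one solution with $\sum_i\LL_{ij}(x^{m_j}A^{(i)})=1$.

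We call $\vm$ \emph{near-diagonal} if $|m_j-m_{j'}|\le1$ for all $j,j'$. Ordinary multiple orthogonality is the case $r=1$, where this condition is empty. In that case $Q^{(i)}_{\vn}$ denotes the normalized type I polynomials and $B_{\vn}$ the monic type II polynomial, and the system is \emph{perfect} if every $\vn$ is normal.

\section{Askey--Wilson multiple orthogonal polynomials of type I}

Let $0<q<1$. Take $t_1,\dots,t_p$ and $a_1,\dots,a_{r+2}$ in the open unit disc, and numbers $d_1,\dots,d_r$, such that
\begin{equation}\label{balance}
a_1\cdots a_{r+2}=q\,d_1\cdots d_r,\qquad d_jt_i\notin q^{-\N_0}.
\end{equation}
Define
\[
F(t)=\frac{(d_1t,\dots,d_rt;q)_\infty}{(a_1t,\dots,a_{r+2}t;q)_\infty},\qquad
\frac{F(t)}{1-d_jt}=\sum_{k\ge0}f_{j,k}t^k,\qquad v_j(x)=\sum_{k\ge0}f_{j,k}H_k(x).
\]
The $f_{j,k}$ decay geometrically and $|H_k|\le(k+1)/(q;q)_\infty$ on $[-2,2]$. So $v_j$ is continuous and $\widehat v_j(t)=F(t)/(1-d_jt)$. The \emph{Askey--Wilson system of mixed type} is
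\begin{equation}\label{AWmixed}
\LL_{ij}(P)=\frac1{F(t_i)}\int P(x)\,\kappa(x,t_i)\,v_j(x)\dd\mu(x).
\end{equation}
Its weights are positive on an open set of real parameters (Proposition \ref{pro:pos}). We call $\{t_iq^l:0\le l<n_i\}$ the $i$-th \emph{string}.

\begin{teo}[Type I Askey--Wilson polynomials of mixed type]\label{th:AW}
Let all $t_i,d_j$ be nonzero, let $\vn$ be arbitrary and let $\vm$ be near-diagonal.
\begin{enumerate}
\item If $|\vn|=|\vm|$, the pair $(\vn,\vm)$ is normal if and only if the strings are pairwise disjoint, the $d_j$ with $m_j\ge1$ are distinct, and $a_\nu\ne q^kd_j$ for all $\nu,j$ and $1\le k<m_j$.
\item If $|\vn|=|\vm|+1$ and the strings are pairwise disjoint, then \eqref{typeI} is solved by
\begin{multline}\label{mainformula}
A^{(i)}(x)=\frac{\prod_{j}(d_jt_i;q)_{m_j}}{t_i^{\,n-1}(q;q)_{n_i-1}\prod_{i'\ne i}(t_{i'}/t_i;q)_{n_{i'}}}\\
\times{}_{p+r+2}\phi_{p+r+1}\ser{\{q^{1-n_{i'}}t_i/t_{i'}\}_{i'=1}^p,\ \{q^{m_j}d_jt_i\}_{j=1}^r,\ t_iz,\ t_i/z}{\{qt_i/t_{i'}\}_{i'\ne i},\ a_1t_i,\dots,a_{r+2}t_i}{q,q}.
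\end{multline}
For each $j$ with $m\coloneqq m_j=\min_{j'}m_{j'}$,
\begin{equation}\label{AWnorm}
\sum_i\LL_{ij}\big(x^mA^{(i)}\big)=\frac{q^{m(n-1)+\binom{m+1}2}}{(-d_j)^m}\,
\frac{\prod_{k=1}^m\prod_{\nu=1}^{r+2}(d_j-a_\nu q^{-k})\prod_{j':\,m_{j'}>m}(d_j-d_{j'})}{\prod_i(q^md_jt_i;q)_{n_i}} .
\end{equation}
\end{enumerate}
\end{teo}

Here and below $A^{(i)}=0$ if $n_i=0$, the series has $n_i$ terms, and the two parameters belonging to an index $i'$ with $n_{i'}=0$ are cancelled.

Now take $r=1$ and $(a_1,a_2,a_3)=(a,b,c)$, and put $\tau=abc$. By \eqref{AWint}, $v_1$ is a multiple of $\kappa(x,a)\kappa(x,b)\kappa(x,c)$. So we obtain the weights of \cite{NVA},
\begin{equation}\label{AWweights}
w(x;t_i)\propto\kappa(x,t_i)\kappa(x,a)\kappa(x,b)\kappa(x,c)\dd\mu(x),
\end{equation}
which we normalize to have total mass one.

\begin{coro}[Type I Askey--Wilson multiple orthogonal polynomials]\label{cor:AW}
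Let $|a|,|b|,|c|<1$ and $0<|t_i|<1$. A multi-index $\vn$ is normal for \eqref{AWweights} if and only if its strings are pairwise disjoint. In that case
\begin{multline}\label{AWr1}
Q^{(i)}_{\vn}(x)=\frac{(\tau t_i;q)_{n-2}\prod_{i'}(\tau t_{i'}q^{n-2};q)_{n_{i'}}}{(ab,ac,bc;q)_{n-1}\,t_i^{\,n-1}(q;q)_{n_i-1}\prod_{i'\ne i}(t_{i'}/t_i;q)_{n_{i'}}}\\
\times{}_{p+3}\phi_{p+2}\ser{\{q^{1-n_{i'}}t_i/t_{i'}\}_{i'=1}^p,\ \tau t_iq^{n-2},\ t_iz,\ t_i/z}{\{qt_i/t_{i'}\}_{i'\ne i},\ at_i,\ bt_i,\ ct_i}{q,q}.
\end{multline}
\end{coro}

Both statements are proved in \S\ref{ss:spec}, as cases of a theorem that does not refer to a particular lattice.

\begin{defi}[Askey data]\label{def:data}
\emph{Askey data} consist of:
\begin{itemize}
\item a map $\sigma t=qt+\eta$, where $q\ne0$ and $[k]\coloneqq1+q+\dots+q^{k-1}\ne0$ for all $k\ge1$;
\item nonzero $\ell_1,\dots,\ell_r\in\PP_1$, whose product is denoted by $\ell$;
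\item polynomials $G\in\PP_2$ and $E\in\PP_{r+1}$ such that $tE+G\ell\in\PP_{r+1}$.
\end{itemize}
Let $\D f(t)=\frac{f(\sigma t)-f(t)}{\sigma t-t}$, understood as $f'(t)$ where $\sigma t=t$, and set
\[
\X f=\frac E\ell\,f\circ\sigma-G\,\D f=\frac E\ell\,f+\gamma\,\D f,\qquad \gamma=(\sigma t-t)\frac E\ell-G .
\]
Given $t_1,\dots,t_p$ with $\ell(\sigma^kt_i)\ne0$ for all $k\ge0$, the associated functionals are
\begin{equation}\label{functionals}
\LL_{ij}(P)=\big(P(\X)\,\ell_j^{-1}\big)(t_i),\qquad \ell_j^{-1}=1/\ell_j .
\end{equation}
\end{defi}

If $\sigma\ne\id$, then
\[
\X f=\chi f+g\,f\circ\sigma,\qquad \chi=\frac G{\sigma t-t},\qquad g=\frac\gamma{\sigma t-t}=\frac E\ell-\chi .
\]
The \emph{nodes} are $s_{i,l}=\sigma^lt_i$, and those with $0\le l<n_i$ form the $i$-th string. Put
\[
\omega_{\vn}(t)=\prod_i\prod_{l<n_i}(t-s_{i,l}),\qquad D_{\vm}(t)=\prod_j\prod_{k<m_j}\ell_j(\sigma^kt),\qquad U_{\vm}=\frac{\PP_{|\vm|-1}}{D_{\vm}} .
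\]
For $f,h\in\PP_1$ let $\langle f,h\rangle=f'h-fh'$, which is a constant. If the slope $\ell_j'$ is nonzero, let $y_{j,k}$ be the zero of $\ell_j\circ\sigma^k$, and define for $k\ge1$
\begin{equation}\label{K}
K_{j,k}=(\ell_j')^r\Big(E+[k]\,\ell_j'\,G\prod_{j'\ne j}\ell_{j'}\Big)(y_{j,k}).
\end{equation}
The polynomial in brackets lies in $\PP_{r+1}$, and its coefficient of $t^{r+1}$ is divisible by $\ell_j'$, because $tE+G\ell\in\PP_{r+1}$. Hence $K_{j,k}$ is a polynomial in the data and $q^{-1}$. This defines it also when $\ell_j'=0$. We shall use four conditions:
\begin{enumerate}
\item[(C1)] the strings are pairwise disjoint;
\item[(C2)] $\gamma(s_{i,k})\ne0$ for $0\le k\le n_i-2$;
\item[(C3)] $\langle\ell_j,\ell_{j'}\rangle\ne0$ whenever $j\ne j'$ and $m_j,m_{j'}\ge1$;
\item[(C4)] $K_{j,k}\ne0$ for $1\le k<m_j$.
\end{enumerate}

\begin{teo}[Type I polynomials for all Askey data]\label{th:general}
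Let $\vm$ be near-diagonal, let $|\vn|=|\vm|+1$, and assume \textup{(C1)} and \textup{(C2)}. Let $\Sigma_i$ consist of small positive circles around the points of the $i$-th string. There is a unique $A^{(i)}\in\PP_{n_i-1}$ such that
\begin{equation}\label{char}
\big(A^{(i)}(\X)f\big)(t_i)=\frac1{2\pi\ii}\oint_{\Sigma_i}\frac{D_{\vm}(t)f(t)}{\omega_{\vn}(t)}\dd t
\end{equation}
for all $f$ analytic near that string. These polynomials satisfy \eqref{typeI}. Explicitly,
\begin{align}
A^{(i)}(x)&=\sum_{l=0}^{n_i-1}\frac{D_{\vm}(s_{i,l})}{\omega_{\vn}'(s_{i,l})}\prod_{k<l}\frac{x-\chi(s_{i,k})}{g(s_{i,k})}&&\text{if }\sigma t_i\ne t_i,\label{Adiff}\\
A^{(i)}(x)&=\operatorname*{Res}_{t=t_i}\ \frac{D_{\vm}(t)}{\omega_{\vn}(t)}\exp\int_{t_i}^t\frac{x-E(u)/\ell(u)}{\gamma(u)}\dd u&&\text{if }\sigma=\id,\ \gamma(t_i)\ne0.\label{Ader}
\end{align}
For each $j$ with $m\coloneqq m_j=\min_{j'}m_{j'}$,
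\begin{equation}\label{norm}
\sum_i\LL_{ij}\big(x^mA^{(i)}\big)=\NN\coloneqq\frac{(-q^m)^{n-1}K_{j,1}\cdots K_{j,m}\prod_{j':\,m_{j'}>m}\langle\ell_j,\ell_{j'}\rangle}{\prod_i\prod_{l<n_i}\ell_j(\sigma^ms_{i,l})} .
\end{equation}
\end{teo}

We prove the orthogonality first, then the normality and the biorthogonality, and then we turn to the recurrence relations.

\subsection{Orthogonality}

\begin{lemma}\label{lem:U}
We have $\X U_{\vm}\subset U_{\vm+\vec1}$, where $\vec1=(1,\dots,1)$. If $\vm$ is near-diagonal and $k<m_j$, then $\X^k\ell_j^{-1}\in U_{\vm}$.
\end{lemma}

\begin{proof}
Let $\tilde\ell=\prod_j\ell_j\circ\sigma^{m_j}$, so that $D_{\vm+\vec1}=\ell\cdot D_{\vm}\circ\sigma=\tilde\ell D_{\vm}$. Since $\sigma^kt-t=[k](\sigma t-t)$, telescoping gives $\tilde\ell-\ell=(\sigma t-t)W$ with
\[
W=\sum_j[m_j]\,\ell_j'\prod_{j'<j}\ell_{j'}\circ\sigma^{m_{j'}}\prod_{j'>j}\ell_{j'} .
\]
Therefore
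\[
D_{\vm+\vec1}\,\X\big(P/D_{\vm}\big)=E\cdot P\circ\sigma-G\,(\ell\,\D P-WP),
\]
and by continuity this also holds for $\sigma=\id$. Let $u=|\vm|$ and $L=\ell_1'\cdots\ell_r'$. The coefficient of $t^{r-1}$ in $W\in\PP_{r-1}$ is $[u]L$. For $P\in\PP_{u-2}$ the right side lies in $\PP_{u+r-1}$. For $P=t^{u-1}$ it lies in $\PP_{u+r}$, and its coefficient of $t^{u+r}$ is
\[
q^{u-1}E_{r+1}-G_2L\big([u-1]-[u]\big)=q^{u-1}(E_{r+1}+G_2L)=0,
\]
where subscripts denote coefficients. This proves the inclusion.

As $\ell_j^{-1}\in U_{\ve_j}$, we get $\X^k\ell_j^{-1}\in U_{k\vec1+\ve_j}$. The spaces increase with the index, and $k\vec1+\ve_j\le\vm$ under the stated hypotheses.
\end{proof}

\begin{lemma}\label{lem:rows}
The value $(\X^lf)(t_i)$ is a linear combination of the divided differences $f[s_{i,0},\dots,s_{i,k}]$, $k\le l$, in which the last one has coefficient $[l]!\prod_{k<l}\gamma(s_{i,k})$. If $\sigma t_i\ne t_i$, then
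\begin{equation}\label{newton}
\Big(\prod_{k<l}\big(\X-\chi(s_{i,k})\big)f\Big)(t_i)=f(s_{i,l})\prod_{k<l}g(s_{i,k}).
\end{equation}
\end{lemma}

\begin{proof}
The rule $\D(fh)=f\circ\sigma\cdot\D h+h\,\D f$ shows inductively that $\X^l$ is a combination of $\D^0,\dots,\D^l$, with coefficients regular at $t_i$ and leading coefficient $\prod_{k<l}\gamma\circ\sigma^k$. Moreover $\D^lf(t)=[l]!\,f[t,\sigma t,\dots,\sigma^lt]$. For \eqref{newton}, use $\big((\X-\chi(s))h\big)(s)=g(s)h(\sigma s)$ successively at $s=s_{i,0},\dots,s_{i,l-1}$.
\end{proof}

Call the data \emph{generic} if all $\ell_j'\ne0$, the points $y_{j,k}$, $k\ge0$, are pairwise distinct, and all the numbers $E(y_{j,0})$ and $K_{j,k}$ are nonzero. The only constraint on the data determines $E_{r+1}$ from the remaining coefficients, so generic data are dense. For generic data no $y_{j,k}$ is fixed by $\sigma$. From $\ell_j(y_{j,k})=-[k]\ell_j'\cdot(\sigma y_{j,k}-y_{j,k})$ we get
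\begin{equation}\label{Kg}
K_{j,k}=(\ell_j')^r\,g(y_{j,k})\,\ell(y_{j,k}).
\end{equation}
Put $\varepsilon_{j,k}=1/\ell_j\circ\sigma^k$ and $g_j=(g\ell_j)(y_{j,0})\ne0$. By Lemma \ref{lem:U}, $\X\varepsilon_{j,k}=\chi\varepsilon_{j,k}+g\varepsilon_{j,k+1}$ vanishes at infinity and has poles only among the points $y_{j',k'}$. Its partial fraction expansion is thus
\begin{equation}\label{pf}
\X\varepsilon_{j,k}=\chi(y_{j,k})\,\varepsilon_{j,k}+g(y_{j,k+1})\,\varepsilon_{j,k+1}+\sum_{j'}g_{j'}\,\varepsilon_{j,k+1}(y_{j',0})\,\varepsilon_{j',0}.
\end{equation}
In particular,
\begin{equation}\label{tri}
\X^k\ell_j^{-1}\in c_{j,k}\,\varepsilon_{j,k}+\operatorname{span}\{\varepsilon_{j',k'}:k'<k\},\qquad c_{j,k}=g(y_{j,1})\cdots g(y_{j,k}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:general}]
By (C1), the right side of \eqref{char} is a combination of $f[s_{i,0},\dots,s_{i,l}]$, $l<n_i$. By (C2) and Lemma \ref{lem:rows}, the functionals $f\mapsto(\X^lf)(t_i)$, $l<n_i$, form a basis of the same space. This gives existence and uniqueness. Formula \eqref{Adiff} follows from \eqref{newton} on taking residues. If $\sigma=\id$, the exponential in \eqref{Ader} satisfies $\X f=xf$ and $f(t_i)=1$. Inserting it in \eqref{char} gives \eqref{Ader}.

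Now apply \eqref{char} to $f=\X^k\ell_j^{-1}$ and add over $i$. With $\Sigma=\bigcup_i\Sigma_i$,
\begin{equation}\label{pair}
\sum_i\LL_{ij}\big(x^kA^{(i)}\big)=\frac1{2\pi\ii}\oint_\Sigma\frac{D_{\vm}\,\X^k\ell_j^{-1}}{\omega_{\vn}}\dd t .
\end{equation}
For $k<m_j$ the numerator is a polynomial of degree at most $n-2$, by Lemma \ref{lem:U}. The sum of all the residues is then zero, which is \eqref{typeI}.

The integral in \eqref{pair} is continuous in the data, so it suffices to prove \eqref{norm} for generic data. Take $k=m$. By \eqref{tri}, $\X^m\ell_j^{-1}-c_{j,m}\varepsilon_{j,m}\in U_{\vm}$, so we may replace $\X^m\ell_j^{-1}$ by $c_{j,m}\varepsilon_{j,m}$. The integrand is then $O(t^{-2})$, and its only pole outside $\Sigma$ is $y=y_{j,m}$. The integral equals $-c_{j,m}D_{\vm}(y)/(q^m\ell_j'\,\omega_{\vn}(y))$. Here
\[
D_{\vm}(y)=\prod_{k=1}^m\ell(y_{j,k})\prod_{m_{j'}>m}\frac{\langle\ell_j,\ell_{j'}\rangle}{\ell_j'},\qquad
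(-q^m\ell_j')^n\,\omega_{\vn}(y)=\prod_{i,l}\ell_j(\sigma^ms_{i,l}).
\]
Since $n-1=rm+\#\{j':m_{j'}>m\}$, formula \eqref{norm} follows from \eqref{Kg}.
\end{proof}

\subsection{Normality}

\begin{teo}\label{th:det}
Let $\vm$ be near-diagonal and $|\vn|=|\vm|$. Up to a sign and a power of $q$ that depend only on the multi-indices, $\Delta_{\vn,\vm}$ equals
\[
\prod_{i<i'}\prod_{\substack{l<n_i\\l'<n_{i'}}}(s_{i,l}-s_{i',l'})\ \prod_i\prod_{l<n_i}\frac{[l]!\prod_{k<l}\gamma(s_{i,k})}{D_{\vm}(s_{i,l})}\ \prod_{j<j'}\langle\ell_j,\ell_{j'}\rangle^{\min(m_j,m_{j'})}\ \prod_j\prod_{k=1}^{m_j-1}K_{j,k}^{\,m_j-k}.
\]
Hence $(\vn,\vm)$ is normal if and only if \textup{(C1)--(C4)} hold.
\end{teo}

\begin{proof}
By continuity we may take generic data and $\sigma t_i\ne t_i$. In row $(i,l)$ replace $x^l$ by the monic polynomial $\prod_{k<l}(x-\chi(s_{i,k}))$ and use \eqref{newton}. Since $\vm$ is near-diagonal, whenever $(j,k)$ is a column so is every $(j',k')$ with $k'<k$. Column operations based on \eqref{tri} then give
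\[
\Delta_{\vn,\vm}=\prod_{i,l}\prod_{k<l}g(s_{i,k})\ \prod_{j,k}c_{j,k}\ \det\big[\varepsilon_{j,k}(s_{i,l})\big].
\]
We apply Cauchy's formula: for $f_\alpha\in\PP_1$,
\[
\det\Big[\frac1{f_\beta(s_\alpha)}\Big]=\frac{\prod_{\alpha<\beta}(s_\beta-s_\alpha)\langle f_\alpha,f_\beta\rangle}{\prod_{\alpha,\beta}f_\beta(s_\alpha)} .
\]
Its denominator is $\prod D_{\vm}(s_{i,l})$. Inside one string, $s_{i,l}-s_{i,k}=[l-k](\sigma s_{i,k}-s_{i,k})$. These factors turn $\prod_{k<l}g(s_{i,k})$ into $[l]!\prod_{k<l}\gamma(s_{i,k})$.

For $k\ge k'$ we have $\langle\ell_j\circ\sigma^k,\ell_{j'}\circ\sigma^{k'}\rangle=q^k\ell_j'\,\ell_{j'}(y_{j,k-k'})$. When $k=k'$ this is $q^k\langle\ell_j,\ell_{j'}\rangle$, and it occurs for $\min(m_j,m_{j'})$ values of $k$. For fixed $(j,k)$, the product over all $j'$ and all $k'<k$ is $(q^k\ell_j')^{rk}\prod_{u=1}^k\ell(y_{j,u})$. Multiplied by $c_{j,k}$ it becomes $q^{rk^2}K_{j,1}\cdots K_{j,k}$, by \eqref{Kg}.
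\end{proof}

In particular, (C1) and (C2) are necessary for normality, so assuming them in Theorem \ref{th:general} excludes no normal case. The assumption on $\vm$ cannot be removed either.

\begin{pro}\label{pro:sharp}
Take generic data, any $\vm\ne\vec0$, $p=|\vm|+1$ and $\vn=\vec1$. There is a function $\Lambda\not\equiv0$ such that $A^{(i)}=\Lambda(t_i)/\omega_{\vn}'(t_i)$ solves \eqref{typeI} for all distinct $t_1,\dots,t_p$ if and only if $\vm$ is near-diagonal.
\end{pro}

\begin{proof}
For near-diagonal $\vm$ take $\Lambda=D_{\vm}$. Conversely, \eqref{typeI} says that all divided differences of order $|\vm|$ of $\Lambda\,\X^k\ell_j^{-1}$ vanish, for $k<m_j$. So these functions lie in $\PP_{|\vm|-1}$. Taking $k=0$ shows that $\Lambda\in\PP_{|\vm|}$. Also, $\Lambda$ vanishes at each pole of each $\X^k\ell_j^{-1}$, $k<m_j$. By \eqref{tri} these poles include the $|\vm|$ points $y_{j,k}$, $k<m_j$.

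Suppose that $m_j\ge m_{j'}+2$. By \eqref{pf}, the coefficient of $\varepsilon_{j',m_{j'}}$ in $\X^{m_{j'}+1}\ell_j^{-1}$ is $g_{j'}\varepsilon_{j,1}(y_{j',0})\,c_{j',m_{j'}}\ne0$. This gives one more zero of $\Lambda$, namely $y_{j',m_{j'}}$, and forces $\Lambda\equiv0$.
\end{proof}

\subsection{Biorthogonality}

\begin{teo}\label{th:dual}
Let $\vm$ be near-diagonal, let $|\vm|=|\vn|+1$, and assume \textup{(C3)} and \textup{(C4)}. There are unique $B^{(j)}_{\vn,\vm}\in\PP_{m_j-1}$ with
\begin{equation}\label{Bhat}
\sum_jB^{(j)}_{\vn,\vm}(\X)\,\ell_j^{-1}=\frac{\omega_{\vn}}{D_{\vm}},
\end{equation}
and they satisfy \eqref{typeII}. For generic data,
\begin{gather}\label{Bexp}
B^{(j)}_{\vn,\vm}=\sum_{j'}\sum_{k<m_{j'}}\Big(\frac{\omega_{\vn}}{\varepsilon_{j',k}D_{\vm}}\Big)(y_{j',k})\Big(\delta_{jj'}\Pi^{j'}_{0,k}-g_j\sum_{u=1}^k\frac{\varepsilon_{j',u}(y_{j,0})}{g(y_{j',u})}\,\Pi^{j'}_{u,k}\Big),\\
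\Pi^{j'}_{u,k}(x)=\prod_{h=u}^{k-1}\frac{x-\chi(y_{j',h})}{g(y_{j',h+1})}.\notag
\end{gather}
If $A^{(i)}_{\vn',\vm'}$ are the polynomials of Theorem \ref{th:general} for $(\vn',\vm')$, and $\Sigma$ surrounds their strings, then
\begin{equation}\label{bi}
\sum_{i,j}\LL_{ij}\big(A^{(i)}_{\vn',\vm'}B^{(j)}_{\vn,\vm}\big)=\frac1{2\pi\ii}\oint_\Sigma\frac{\omega_{\vn}\,D_{\vm'}}{\omega_{\vn'}\,D_{\vm}}\dd t .
\end{equation}
This vanishes if $\vn'\le\vn$ or $\vm\le\vm'$ componentwise.
\end{teo}

\begin{proof}
Theorem \ref{th:det}, applied with $|\vm|$ distinct one-point strings, shows that the functions $\X^k\ell_j^{-1}$, $k<m_j$, are linearly independent. So they form a basis of $U_{\vm}$, and \eqref{Bhat} has a unique solution. The divided differences of $\omega_{\vn}/D_{\vm}$ along each string vanish, so Lemma \ref{lem:rows} gives \eqref{typeII}.

Solving \eqref{pf} recursively for $\varepsilon_{j',k}$ gives $\varepsilon_{j',k}=\sum_jC_j(\X)\ell_j^{-1}$, where $C_j$ is the last bracket in \eqref{Bexp}. Its degree is at most $k$ for $j=j'$ and at most $k-1$ otherwise, hence less than $m_j$. Expanding $\omega_{\vn}/D_{\vm}$ in partial fractions proves \eqref{Bexp}.

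Formula \eqref{bi} is \eqref{char} for $f=\omega_{\vn}/D_{\vm}$, summed over $i$. If $\vn'\le\vn$, the integrand has no pole inside $\Sigma$. If $\vm\le\vm'$, it has no pole outside $\Sigma$ and is $O(t^{-2})$.
\end{proof}

\subsection{The Askey--Wilson data}\label{ss:spec}

\begin{proof}[Proof of Theorem \ref{th:AW}]
From $(1-xt+t^2)\kappa(x,t)=\kappa(x,qt)$ we get $\widehat{xv}(t)=(t+t^{-1})\widehat v(t)-t^{-1}\widehat v(qt)$. After division by $F$, this shows that \eqref{AWmixed} is \eqref{functionals} with
\begin{equation}\label{AWdata}
\sigma t=qt,\qquad \ell_j=1-d_jt,\qquad \chi=t+\frac1t,\qquad g=-\frac{\prod_\nu(1-a_\nu t)}{t\,\ell(t)} .
\end{equation}
Thus $G=(q-1)(1+t^2)$ and $tE=(1+t^2)\ell-\prod_\nu(1-a_\nu t)$. The polynomial $tE+G\ell=q(1+t^2)\ell-\prod_\nu(1-a_\nu t)$ lies in $\PP_{r+1}$ by \eqref{balance}, so these are Askey data. We have
\[
\gamma=(1-q)\frac{\prod_\nu(1-a_\nu t)}{\ell(t)},\qquad \langle\ell_j,\ell_{j'}\rangle=d_{j'}-d_j,\qquad K_{j,k}=\frac{(-1)^{r+1}q^k}{d_j}\prod_\nu(d_j-a_\nu q^{-k}).
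\]
Condition (C2) holds because $|a_\nu t_i|<1$. So part (1) is Theorem \ref{th:det}, and \eqref{AWnorm} is \eqref{norm}. Finally, \eqref{Adiff} becomes \eqref{mainformula} by means of
\begin{gather*}
D_{\vm}(t_iq^l)\prod_{k<l}\frac{x-\chi(t_iq^k)}{g(t_iq^k)}=D_{\vm}(t_i)\,\frac{(t_iz,t_i/z;q)_l\prod_j(q^{m_j}d_jt_i;q)_l}{\prod_\nu(a_\nu t_i;q)_l},\\
\omega_{\vn}'(t_i)=t_i^{\,n-1}(q;q)_{n_i-1}\prod_{i'\ne i}(t_{i'}/t_i;q)_{n_{i'}},\qquad
\frac{\omega_{\vn}'(t_i)}{\omega_{\vn}'(t_iq^l)}=q^l\prod_{i'=1}^p\frac{(q^{1-n_{i'}}t_i/t_{i'};q)_l}{(qt_i/t_{i'};q)_l}.\qedhere
\end{gather*}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:AW}]
Here $\ell=1-\tau t/q$, and the functional of mass one is $\ell(t_i)\LL_{i1}$. For all $a,b,c$, including zero values,
\[
K_{1,k}=-q^{1-2k}(1-abq^{k-1})(1-acq^{k-1})(1-bcq^{k-1})\ne0,\qquad
\NN=\frac{(ab,ac,bc;q)_{n-1}}{\prod_i(\tau t_iq^{n-2};q)_{n_i}} .
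\]
So only (C1) can fail, and $Q^{(i)}_{\vn}=A^{(i)}/(\ell(t_i)\NN)$ is \eqref{AWr1}. The case $\tau t_i=q$, excluded in \eqref{balance}, follows by continuity. Indeed, the normalization multiplies the determinant of Theorem \ref{th:det} by $\prod_i\ell(t_i)^{n_i}$, which exactly cancels its poles there.
\end{proof}

\subsection{Recurrence}
Let $r=1$ and let the system be perfect. By \cite{VA} there are coefficients such that, for each $k$,
\begin{align*}
xB_{\vn}&=B_{\vn+\ve_k}+\mathsf b_{\vn,k}B_{\vn}+\sum_{h}\mathsf a_{\vn,h}B_{\vn-\ve_h},\\
xQ^{(i)}_{\vn}&=Q^{(i)}_{\vn-\ve_k}+\mathsf b_{\vn-\ve_k,k}Q^{(i)}_{\vn}+\sum_h\mathsf a_{\vn,h}Q^{(i)}_{\vn+\ve_h}\qquad(n_k\ge1),
\end{align*}
where $\mathsf a_{\vn,h}=0$ if $n_h=0$. Put $R_{\vn}=B_{\vn}(\X)\ell^{-1}$ and $K_k=K_{1,k}$.

\begin{pro}
We have
\[
R_{\vn}=\frac{(-q^n)^nK_1\cdots K_n}{\prod_{i,l}\ell(\sigma^ns_{i,l})}\,\frac{\omega_{\vn}}{D_{n+1}},
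\]
and the recurrence coefficients are the following values of rational functions:
\[
\mathsf a_{\vn,h}=\frac{\X R_{\vn}}{R_{\vn-\ve_h}}(s_{h,n_h-1}),\qquad
\mathsf b_{\vn,k}=\frac{\X R_{\vn}-\sum_h\mathsf a_{\vn,h}R_{\vn-\ve_h}}{R_{\vn}}(s_{k,n_k}).
\]
\end{pro}

\begin{proof}
By \eqref{Bhat}, $R_{\vn}$ is a multiple of $\omega_{\vn}/D_{n+1}$. For generic data, \eqref{tri} shows that its coefficient of $\varepsilon_{1,n}$ is $c_{1,n}$. So the constant is $c_{1,n}D_n(y_{1,n})/\omega_{\vn}(y_{1,n})$, which has the stated form by \eqref{Kg}. The general case follows by continuity.

The first recurrence holds with $B$ replaced by $R$ and $x$ by $\X$. After division by $R_{\vn-\ve_h}$, every term on the right other than $\mathsf a_{\vn,h}$ vanishes at $s_{h,n_h-1}$. Likewise $R_{\vn+\ve_k}/R_{\vn}$ vanishes at $s_{k,n_k}$.
\end{proof}

For the Askey--Wilson weights, with $s=t_hq^{n_h-1}$, this gives
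\begin{multline*}
\mathsf a_{\vn,h}=\frac{(1-q^{n_h})(1-as)(1-bs)(1-cs)(1-abq^{n-1})(1-acq^{n-1})(1-bcq^{n-1})}{(\tau sq^{n-2};q)_3}\\
\times\prod_i\frac{1-\tau t_iq^{n-2}}{1-\tau t_iq^{n+n_i-2}}\ \prod_{i\ne h}\frac{q^{n_i}(qs-t_i)}{qs-t_iq^{n_i}} .
\end{multline*}

\subsection{Positivity and the AT property}

\begin{pro}\label{pro:pos}
Let the parameters of \eqref{AWmixed} be real. Suppose that $0<d_j/a_{j+2}<1$ for $2\le j\le r$, and that $\max_\nu a_\nu^2<q\prod_{j=2}^rd_j/a_{j+2}$. Then all the weights in \eqref{AWmixed} are positive.
\end{pro}

\begin{proof}
The hypotheses give $|d_j|<1$ for all $j$, so $F(t_i)>0$. Replacing $d_j$ by $qd_j$ turns $F$ into $\widehat v_j$. It therefore suffices to prove the following claim. Let $a_\nu,c_j$ be real, with $\prod_\nu a_\nu=\prod_jc_j$, with $0<c_j/a_{j+2}<1$ for $j\ge2$, and with $\max_\nu a_\nu^2<\prod_{j\ge2}c_j/a_{j+2}$. Then $\prod_j(c_jt;q)_\infty/\prod_\nu(a_\nu t;q)_\infty$ is the transform of a positive continuous function.

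For $r=1$ this is \eqref{AWint}. For $r\ge2$ we use a step of Bailey type, cf. \cite{Spi}. Put $a=a_{r+2}$ and $\rho=(c_r/a)^{1/2}$. The numbers $a_\nu/\rho$, $\nu\le r+1$, and $c_j/\rho$, $j\le r-1$, satisfy the hypotheses of the claim for $r-1$. Let $u>0$ be the corresponding function. With $y=\zeta+\zeta^{-1}$ and $|\zeta|=1$, set
\[
v(x)=(\rho^2;q)_\infty\,\kappa(x,a)\int|\kappa(x,\rho\zeta)|^2\,\frac{u(y)}{\kappa(y,\rho a)}\dd\mu(y)>0 .
\]
Formula \eqref{AWint}, with parameters $a,\rho\zeta,\rho/\zeta,t$, gives $\widehat v(t)=\widehat u(\rho t)\,(c_rt;q)_\infty/(at;q)_\infty$, as required.
\end{proof}

In \cite{Hahn} normality is taken from the AT property of the weights. That argument is not available at the Askey--Wilson level.

\begin{pro}\label{pro:AT}
For $p\ge3$ and $0<q<1/2$ there are positive Askey--Wilson weights \eqref{AWweights} that form a perfect system but not an AT system on $[-2,2]$.
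\end{pro}

\begin{proof}
Choose $t_i\in(0,1)$ with $t_i/t_{i'}\notin q^{\Z}$ for $i\ne i'$. The system is perfect by Corollary \ref{cor:AW}. Let $a=b=c=0$ and $\vn=(1,1,1,0,\dots,0)$. As $\widehat H_k=t^k$, we have $B_{\vn}=H_3-e_1H_2+e_2H_1-e_3$, where the $e_k$ are the elementary symmetric functions of $t_1,t_2,t_3$. The values of $H_1,H_2,H_3$ at $x=2$ are $2$, $3+q$ and $4+2q+2q^2$. So $B_{\vn}(2)\to2q^2-q<0$ as $t_1,t_2,t_3\to1$. For $t_1,t_2,t_3$ near $1$, the monic polynomial $B_{\vn}$ therefore has a zero larger than $2$, and this persists for small real $a,b,c$. For an AT system all its zeros would lie in the interval \cite[Chapter 23]{Ismail}.
\end{proof}

\section{Multiple orthogonal polynomials of type I for weights with M\"obius mean}

For $r=1$, one can recognize Askey data from the mean of the weight. Let $w(x;t)$ be weights of mass one with a common support, and let $M(t)$ be their mean. Assume that, for some $G\in\PP_2$ and with $\chi=G/(\sigma t-t)$,
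\begin{equation}\label{shift}
(M-\chi)\,w(x;\sigma t)=(x-\chi)\,w(x;t)\quad(\sigma\ne\id),\qquad\text{or}\qquad G\,\partial_tw=(M-x)\,w\quad(\sigma=\id).
\end{equation}
In the second case we assume that the moments may be differentiated under the integral sign.

\begin{pro}\label{pro:mobius}
Suppose that $M=\xi/\lambda$ with $\xi,\lambda\in\PP_1$. Then $\ell=\lambda\circ\sigma^{-1}$, $G$ and $E=\xi-\ell'G$ are Askey data, and $\int P\,w(x;t_i)=\ell(t_i)\LL_{i1}(P)$ for $t_i$ as in Definition \ref{def:data}. Hence Theorems \ref{th:general}, \ref{th:det} and \ref{th:dual} apply. If $\vn$ is normal and $n\ge2$, then in the cases \eqref{Adiff} and \eqref{Ader}
\begin{equation}\label{uniform}
Q^{(i)}_{\vn}(x)=\frac{\prod_{i',l}\lambda(\sigma^{n-2}s_{i',l})}{(-q^{n-1})^{n-1}K_1\cdots K_{n-1}}\ \frac1{2\pi\ii}\oint_{\Sigma_i}\frac{\prod_{k=0}^{n-3}\lambda(\sigma^kt)}{\omega_{\vn}(t)}\,\frac{w(x;t)}{w(x;t_i)}\dd t .
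\end{equation}
For $\sigma t_i\ne t_i$ the integral stands for the sum of residues, with $w(x;s_{i,l})/w(x;t_i)=\prod_{k<l}\frac{x-\chi(s_{i,k})}{M(s_{i,k})-\chi(s_{i,k})}$.
\end{pro}

\begin{proof}
We have $tE+G\ell=t\xi+\ell(0)G\in\PP_2$. Let $I_P(t)=\int P\,w(x;t)$. Both cases of \eqref{shift} give $I_{xP}=M\cdot I_P\circ\sigma-G\,\D I_P$. Since $\D(1/\ell)=-\ell'/(\ell\lambda)$, this is the identity $I_{xP}/\ell=\X(I_P/\ell)$. As $I_1=1$, we get $I_P=\ell\cdot P(\X)\ell^{-1}$.

Thus $Q^{(i)}_{\vn}=A^{(i)}/(\ell(t_i)\NN)$. If $\sigma\ne\id$, then $g=(M-\chi)\,\ell\circ\sigma/\ell$. If $\sigma=\id$, the exponential in \eqref{Ader} is $\ell(t_i)w(x;t)/(\ell(t)w(x;t_i))$. In both cases \eqref{uniform} follows.
\end{proof}

\begin{rem}
The condition on the mean is necessary for a formula of this shape. If, for some $\Lambda\not\equiv0$, all second divided differences in $t$ of $\Lambda(t)w(x;t)$ are orthogonal to $1$ and $x$, then $\Lambda$ and $\Lambda M$ lie in $\PP_1$.
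\end{rem}

In the next sections the parameters are such that the weights are defined, have nonzero mass, and satisfy $\ell(\sigma^kt_i)\ne0$ for $k\ge0$. The formulas extend by continuity to all parameters at which they and the moments stay finite.

\section{$q$-Racah multiple orthogonal polynomials of type I}

Let $ab=q^{-N}$. On the points $x=aq^k+a^{-1}q^{-k}$, $0\le k\le N$, take the weights of mass one
\[
w(x;t_i)\propto\frac{1-a^2q^{2k}}{1-a^2}\,\frac{(a^2,ab,ac,at_i;q)_k}{(q,aq/b,aq/c,aq/t_i;q)_k}\Big(\frac q{abct_i}\Big)^k .
\]

\begin{pro}[Hypergeometric expressions for type I multiple $q$-Racah]
A multi-index is normal if and only if its strings are pairwise disjoint, $(ab,ac,bc;q)_{n-1}\ne0$, and $(at_i,bt_i,ct_i;q)_{n_i-1}\ne0$ whenever $n_i\ge1$. In that case the type I polynomials are given by \eqref{AWr1}, with $z=aq^k$.
\end{pro}

\begin{proof}
Replacing $t$ by $qt$ multiplies the displayed expression by $a(x-t-t^{-1})/((1-at)(1-a/t))$. By the terminating ${}_6\phi_5$ sum \cite[(II.21)]{GR}, its total mass is $(a^2q,q/(ct);q)_N/(aq/c,aq/t;q)_N$. Hence \eqref{shift} holds with $\chi=t+t^{-1}$ and
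\[
M=\chi-\frac{(1-at)(1-bt)(1-ct)}{t(1-abct)}=\frac{a+b+c-abc+(1-ab-ac-bc)t}{1-abct}.
\]
These are the data \eqref{AWdata} for $r=1$. The computations in \S\ref{ss:spec} therefore apply unchanged.
\end{proof}

\section{Wilson and Racah multiple orthogonal polynomials of type I}

Put $S=a+b+c$. For positive parameters, the Wilson weights on $x=y^2$, $y>0$, are
\[
w(x;t_i)\propto\Big|\frac{\Gamma(t_i+\ii y)\Gamma(a+\ii y)\Gamma(b+\ii y)\Gamma(c+\ii y)}{\Gamma(2\ii y)}\Big|^2\dd y .
\]
For $a+b=-N$, the Racah weights on $x=y^2=-(a+k)^2$, $0\le k\le N$, are
\[
w(x;t_i)\propto\frac{(2a)_k(a+1)_k(a+b)_k(a+c)_k(a+t_i)_k}{k!\,(a)_k(a-b+1)_k(a-c+1)_k(a-t_i+1)_k}.
\]
Both are normalized to have mass one.

\begin{pro}[Hypergeometric expressions for type I multiple Wilson and Racah]
A multi-index is normal if and only if the strings $\{t_i+l:0\le l<n_i\}$ are pairwise disjoint, $(a+b)_{n-1}(a+c)_{n-1}(b+c)_{n-1}\ne0$, and $(t_i+a)_{n_i-1}(t_i+b)_{n_i-1}(t_i+c)_{n_i-1}\ne0$ whenever $n_i\ge1$. In that case
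\begin{multline*}
Q^{(i)}_{\vn}(x)=\frac{(-1)^{n-1}(t_i+S)_{n-2}\prod_{i'}(t_{i'}+S+n-2)_{n_{i'}}}{(a+b)_{n-1}(a+c)_{n-1}(b+c)_{n-1}\,(n_i-1)!\prod_{i'\ne i}(t_{i'}-t_i)_{n_{i'}}}\\
\times{}_{p+3}F_{p+2}\ser{\{t_i-t_{i'}-n_{i'}+1\}_{i'=1}^p,\ t_i+S+n-2,\ t_i+\ii y,\ t_i-\ii y}{\{t_i-t_{i'}+1\}_{i'\ne i},\ t_i+a,\ t_i+b,\ t_i+c}{1}.
\end{multline*}
\end{pro}

\begin{proof}
Take $\sigma t=t+1$. The shift multiplies the displayed Wilson weight by $x+t^2$, and the Racah weight by $(x+t^2)/(t^2-a^2)$. Up to factors free of $t$, the masses are $\Gamma(t+a)\Gamma(t+b)\Gamma(t+c)/\Gamma(t+S)$ and $(1-c-t)_N/(a-t+1)_N$, see \cite[\S\S9.1, 9.2]{KLS}. In both cases \eqref{shift} holds with
\[
\chi=-t^2,\qquad M=\chi+\frac{(t+a)(t+b)(t+c)}{t+S}=\frac{(ab+ac+bc)t+abc}{t+S}.
\]
So $\ell=t+S-1$, $\gamma=(t+a)(t+b)(t+c)/\ell$ and $K_k=-(a+b+k-1)(a+c+k-1)(b+c+k-1)$. Now apply Theorem \ref{th:det} and \eqref{uniform}, using
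\[
\omega_{\vn}'(t_i)=(-1)^{n-1}(n_i-1)!\prod_{i'\ne i}(t_{i'}-t_i)_{n_{i'}},\qquad
\frac{\omega_{\vn}'(t_i)}{\omega_{\vn}'(t_i+l)}=\prod_{i'=1}^p\frac{(t_i-t_{i'}-n_{i'}+1)_l}{(t_i-t_{i'}+1)_l}.\qedhere
\]
\end{proof}

\section{The remaining families}

The table lists further weights covered by Proposition \ref{pro:mobius}. In each row, \eqref{shift} can be read off from the weight, and $M$ is the zero of the scalar orthogonal polynomial of degree one \cite[Chapters 9 and 14]{KLS}. So \eqref{uniform} gives the type I polynomials for every $p$.

\begin{center}\small
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{llll}
\hline
$\sigma t=qt$ & weight & $\chi$ & $M$\\ \hline
big $q$-Jacobi & $\frac{(x/a,\,x/c;q)_\infty}{(x,\,tx/c;q)_\infty}\,\mathrm d_qx$ on $[cq,aq]$ & $c/t$ & $1-\frac{(1-aq)(1-cq)}{1-aq^2t}$\\
$q$-Hahn & $\frac{(t,\,q^{-N};q)_k}{(q,\,q^{-N}/\beta;q)_k}(\beta t)^{-k}$, $x=q^{-k}$ & $t$ & $1-\frac{(1-t)(1-q^{-N})}{1-\beta qt}$\\
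little $q$-Jacobi & $\frac{(\beta q;q)_k}{(q;q)_k}t^k$, $x=q^k$ & $0$ & $\frac{1-t}{1-\beta qt}$\\ \hline
$\sigma t=t+1$ & weight & $\chi$ & $M$\\ \hline
continuous dual Hahn, dual Hahn & Wilson, Racah with $c\to\infty$ & $-t^2$ & $(a+b)t+ab$\\
continuous Hahn & $\Gamma(t+x)\Gamma(a+x)\Gamma(b-x)\Gamma(c-x)$, $x\in\ii\mathbb R$ & $-t$ & $\frac{bc-at}{t+a+b+c}$\\
Hahn & $\frac{(t)_x(\beta+1)_{N-x}}{x!\,(N-x)!}$ & $-t$ & $\frac{Nt}{t+\beta+1}$\\
Meixner II & $(t)_x\,c^x/x!$ & $-t$ & $\frac{ct}{1-c}$\\
Jacobi--Pi\~neiro & $x^{t-1}(1-x)^\beta$ & $0$ & $\frac t{t+\beta+1}$\\
Laguerre I & $x^{t-1}\mathrm e^{-x}$ & $0$ & $t$\\ \hline
$\sigma=\id$ & weight & $G$ & $M$\\ \hline
Meixner--Pollaczek & $\mathrm e^{2x\arctan t}\,|\Gamma(\beta+\ii x)|^2$ & $-\frac{1+t^2}2$ & $\beta t$\\
Meixner I & $(\beta)_x\,t^x/x!$ & $-t$ & $\frac{\beta t}{1-t}$\\
Kravchuk & $\binom Nx t^x$ & $-t$ & $\frac{Nt}{1+t}$\\
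Charlier & $t^x/x!$ & $-t$ & $t$\\
Laguerre II & $x^\alpha\mathrm e^{-tx}$ & $1$ & $\frac{\alpha+1}t$\\
Hermite & $\mathrm e^{tx-x^2/2}$ & $-1$ & $t$\\ \hline
\end{tabular}
\end{center}

The continuous dual $q$-Hahn and Al-Salam--Chihara families are the cases $c=0$ and $b=c=0$ of Corollary \ref{cor:AW}.

\begin{rem}
For the Hahn weights, $t_i=\alpha_i+1$ and $K_k=-(\beta+k)(N-k+1)$. After division by the mass $(\alpha_i+\beta+2)_N/N!$, formula \eqref{uniform} becomes the ${}_{p+2}F_{p+1}$ of \cite{BDFMW1}. By uniqueness, for $p=2$ it is the polynomial in the main theorem of \cite{Hahn}. The Meixner, Kravchuk, Charlier, Jacobi--Pi\~neiro, Laguerre and Hermite rows are also known \cite{BDFMW2,Classical}.
\end{rem}

\begin{rem}
For general $r$, comparing moments shows that the following known systems are, up to normalization, of the form \eqref{functionals}.
\begin{itemize}
\item The mixed Jacobi system \cite{ManasMixed}, and for $p=1$ that of \cite{Wolfs}: $\sigma t=t+1$, $\ell_j=t+b_j$, $G=0$, $E=\prod_j(t+a_j)$.
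\item The Hahn-like system \cite{ManasHahn}: $p=1$, $t_1=0$, $\sigma t=t+1$, $\ell_j=t+\beta_j$, $\chi=t$, $g=(N-t)\prod_j(t+A_j)/\ell$.
\item The mixed Laguerre system of the second kind \cite{ManasAskey}: $\sigma=\id$, $\ell_j=t+\rho_j$, $G=1$, $E/\ell=\sum_jd_j/\ell_j$.
\end{itemize}
A Wilson system of mixed type, given by its moment functionals, corresponds to $\sigma t=t+1$, $\ell_j=t+d_j$, $\chi=-t^2$ and $g=\prod_{\nu=1}^{r+2}(t+a_\nu)/\ell$, with $\sum_\nu a_\nu=1+\sum_jd_j$.
\end{rem}

\section{Conclusions and Outlook}

For ordinary multiple orthogonality, the type I problem now has an explicit solution from the Askey--Wilson and $q$-Racah families down to Hermite, for any number of weights and every normal multi-index. The normal multi-indices are determined exactly. The same holds in mixed type when $\vm$ is near-diagonal.

Some questions are not settled here. When $\vm$ is not near-diagonal, Proposition \ref{pro:sharp} rules out a formula of our shape for generic data, but it does not decide normality. The region in Proposition \ref{pro:pos} is only claimed to be sufficient for positivity. In view of Proposition \ref{pro:AT}, it would also be of interest to find the parameters for which all zeros of the multiple Askey--Wilson polynomials lie in the interval of orthogonality.

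\end{document}
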